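# Equidistribution of Lagrangian states beyond the Ehrenfest time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schubert proved that Lagrangian states equidistribute under a quantized Anosov flow for times up to a small multiple of $\log(1/h)$, and asked for a longer time range. We prove equidistribution beyond the Ehrenfest time on compact negatively curved manifolds. On a hyperbolic surface, where the Ehrenfest time is $\log(1/h)$, we reach every multiple of it below $5/4$ for monochromatic states, below $3/2$ for states spread in energy, and below $2$ for point sources. In variable curvature and any dimension, we pass the Ehrenfest time for all $h$ for conic states, and for most $h$ for general states.

## 1. Introduction

### Setting

Let $M$ be a closed connected manifold of dimension $n+1\ge2$ and negative sectional curvature. Put $U(t)=e^{ith\Delta/2}$. Let $G^t$ be the Hamiltonian flow of $|\xi|^2/2$, with stable, unstable and flow directions $E^s,E^u,E^0$. For the flow on $S^*M$, let

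- $\mu$ be the Liouville probability measure;
- $\lambda_{\max}=\lim_{t\to\infty} t^{-1}\log\sup\|dG^t\|$ be the maximal expansion rate;
- $\chi\le\lambda_{\max}$ be the top Lyapunov exponent of $\mu$;
- $H\le n\lambda_{\max}$ be the topological entropy.

In curvature $-1$ we have $\chi=\lambda_{\max}=1$ and $H=n$. Write
$$L=\log(1/h),\qquad T_E=L/\lambda_{\max}.$$
This is the longer of the two usual conventions: many authors call $T_E/2$ the Ehrenfest time.

Let $\psi$ be a compactly microlocalized Lagrangian state, with classical amplitudes and bounded $L^2$ norm, on an embedded Lagrangian $\Lambda$. Let $\nu=|\sigma(\psi)|^2$ be its density on $\Lambda$. Following Schubert [S1], we consider two types of state.

- **Type (i):** $\Lambda\subset S^*M$. A point is transversal if $T\Lambda\cap E^s=0$ there.
- **Type (ii):** $\Lambda\subset\{0<|\xi|\le1\}$. A point is transversal if $T\Lambda\cap(E^s\oplus E^0)=0$ there.

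The bound on $|\xi|$ only normalizes the speed. Call $\psi$ *admissible* if $\nu$-almost every point is transversal, and *transversal* if every point of $\operatorname{supp}\nu$ is. A type (ii) state is *conic* if the radial vector field is tangent to $\Lambda$. The point source $h^{(n+1)/2}f(h\sqrt{-\Delta})\delta_{x_0}$, with $f\in C_c^\infty(0,1)$, is conic and transversal.

Fix a symbol $a\in S^0(T^*M)$, let $\bar a$ be its Liouville average on each energy shell, and put
$$Q(t)=\langle \operatorname{Op}(a)U(t)\psi,U(t)\psi\rangle .$$

### Previous results

Schubert's main theorem [S1] gives
$$\Big|Q(t)-\int\bar a\,d\nu\Big|\le Che^{\Gamma_0t}+Ce^{-\gamma t}\tag{1}$$
with an unspecified constant $\Gamma_0$. He calls the extension of the time range the main open problem. We use the classical half of his argument [S1, §3]: for transversal $\psi$,
$$\int a\circ G^t\,d\nu=\int\bar a\,d\nu+O(e^{-\gamma t}).\tag{2}$$

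Later techniques reach $(1-\epsilon)T_E$, by splitting the evolution into two halves or by using an anisotropic calculus [AN, DZ]. On surfaces one can also use the expansion rate of each orbit in place of $\lambda_{\max}$ [R, DJN]. These techniques stop when distinct sheets of $G^t\Lambda$ come within distance $h$ of each other and interfere.

WKB expansions and trace formulas remain accurate for much longer [S2, F], but they give exponentially long oscillating sums, which those papers do not evaluate. Random-wave limits of Lagrangian states are known when $h\to0$ first [IR], or under random perturbations [IV]. The recent Egorov theorem of Han [Ha] concerns diagonal matrix elements of eigenfunctions. To my knowledge, equidistribution of Lagrangian states at times $(1+\delta)T_E$ had not been established on any compact negatively curved manifold.

Hyperbolicity and mixing alone cannot give such a result. Consider a quantum cat map in dimension $N$ and the position state at $0$. The observable $e^{2\pi i(k_1x+k_2\xi)}$ has expectation of modulus $1$ whenever $N\mid k_2$. Egorov's theorem is exact, so choosing $N=|k_2(t)|$ for the evolved frequency $k(t)$ destroys equidistribution at a time $T_E+O(1)$. On the modular surface, the quantum–classical correspondence fails at large logarithmic times [B].

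### New results

Put
$$\mathcal E_\kappa(h)=\sup_{0\le t\le\kappa L}\Big|Q(t)-\int a\circ G^t\,d\nu\Big|.$$

**Theorem 1.** *Let $\psi$ be admissible.*

**(a)** *If $\kappa<\frac1\chi$, then $\mathcal E_\kappa(h)\to0$ as $h\to0$.*

**(b)** *If $\kappa<\frac1\chi+\frac1{2H}$, then $\lambda^{-1}\int_\lambda^{2\lambda}\mathcal E_\kappa(1/s)\,ds\to0$ as $\lambda\to\infty$. Hence $\mathcal E_\kappa(h)\to0$ along a density-one set of values of $1/h$.*

**(c)** *If $\psi$ is conic and $\kappa<\frac1\chi+\frac1H$, then $\mathcal E_\kappa(h)\to0$.*

**(d)** *Suppose $M$ has curvature $-1$ and $\kappa<1+\frac1{2n}$. If $n=1$ and $\psi$ is of type (i), assume also $\kappa<\frac54$. Then $\mathcal E_\kappa(h)\to0$.*

*If $\psi$ is transversal, these quantities are $O(h^\gamma)$, or $O(\lambda^{-\gamma})$ in (b), for some $\gamma>0$.*

**Corollary 2.** *For transversal $\psi$, in cases (a), (c) and (d),*
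$$\Big|Q(t)-\int\bar a\,d\nu\Big|\le C(h^\gamma+e^{-\gamma t}),\qquad 0\le t\le\kappa L.$$
*For every closed negatively curved surface there is $\delta>0$ such that this holds up to time $(1+\delta)T_E$ for all transversal states of both types.*

*Proof.* Combine Theorem 1 with (2). On a surface of constant curvature, rescale and use (d). Otherwise $\chi<H\le\lambda_{\max}$ by Pesin's formula and Katok's entropy rigidity theorem [Kat], and (a) applies. ∎

Part (a) extends the orbit-dependent Ehrenfest time of [R, DJN] to this problem in every dimension. The main results are (b)–(d), which enter the regime of interference. We do not claim that the thresholds are optimal. Unlike [S1], we treat only geodesic flows in negative curvature.

The basic observation is that if $|\nabla r_j|=|\nabla r_k|=1$, then $r_j-r_k$ is exactly constant along $\nabla(r_j+r_k)$. This lets us pull the interference of two sheets back to the moment when they first approached each other. For (d) we add a mean-square estimate, in the spirit of the Cauchy–Schwarz arguments of Kaufman [Kau] and Venkatesh [V].

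**Conventions.** Always $0\le t\le\kappa L$, and $\epsilon>0$ is small and fixed. Constants may depend on $\epsilon$, except those multiplying $\epsilon$ in an exponent. *Negligible* means $O(h^\infty)$. All volumes and numbers of terms below are $O(h^{-C})$, so negligible errors can be summed and integrated.

## 2. Decomposition into sheets

Write $M=\Gamma\backslash X$, with $X$ the universal cover. A *body* is a compact convex subset of $X$ whose boundary is smooth with positive second fundamental form. Given a smooth family of bodies $K_v$ and a smooth real function $\varsigma$, put
$$r(x,v)=d(x,K_v),\qquad N=\nabla r,\qquad S(x,v)=vr(x,v)+\varsigma(v).$$
Differentiating $|\nabla S|^2=v^2$ in $v$ gives
$$N\partial_vS=1.\tag{3}$$
An *elementary state* is the $\Gamma$-periodization of
$$b(x)e^{iS(x,1)/h}\quad\text{(type (i))},\qquad (2\pi h)^{-1/2}\int b(x,v)e^{iS(x,v)/h}\,dv\quad\text{(type (ii))}.$$
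Here $b$ is smooth, independent of $h$, and compactly supported in $\{r>0,\ 0<v\le1\}$. In type (i) we always take $v=1$. Put $Z=\{(x,d_xS):(x,v)\in\operatorname{supp}b\}$.

**Lemma 3.** *It suffices to prove the power bounds in Theorem 1 for a sum of at most two elementary states, with unimodular coefficients, whose sets $Z$ and all their $\Gamma$-translates are pairwise disjoint. In the conic case we may assume that the bodies do not depend on $v$, and that $\varsigma(v)+t_0v^2/2$ is affine, with the same $t_0$ for both states.*

*Proof.* For real $f\in C_c^\infty(T^*M)$, the state $\operatorname{Op}(f)\psi$ is Lagrangian with density $f^2\nu$, and
$$\|\psi-\operatorname{Op}(f)\psi\|^2=\int(1-f)^2d\nu+O(h).$$
Transversality is an open condition and $U(t)$ is unitary, so the admissible case follows from the transversal case. Egorov's theorem covers bounded times, so we may replace $\psi$ by $U(t_0)\psi$ for a fixed $t_0$.

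In type (ii), $E^0\not\subset T\Lambda$ implies $d|\xi|\neq0$ on $\Lambda$. Let $\Lambda_v$ be the local flow-out of $\Lambda\cap\{|\xi|=v\}$. In type (i) put $\Lambda_1=\Lambda$. These Lagrangians are transversal to $E^s$, so under the flow their tangent spaces converge uniformly to $E^u\oplus E^0$. Horospheres are strictly convex. Hence after a fixed time, near each relevant point $(x_0,\xi_0)$, $\Lambda_v$ is the graph of $v\,d\varphi_v$, where
$$|d\varphi_v|=1,\qquad\varphi_v(x_0)=0,\qquad\nabla^2\varphi_v>0\ \text{ on }\ker d\varphi_v.$$

The function $e^{\varphi_v}-1$ is strictly convex on a small ball about $x_0$. Add to it a smooth convex nondecreasing function of $d(\cdot,x_0)^2$ that vanishes near $x_0$ and is large near the edge of the ball. The set where the sum is nonpositive is a body $K_v$, whose boundary agrees with $\{\varphi_v=0\}$ near $x_0$. One unit of time later, $\Lambda_v$ is locally the graph of $v\,dr$, with $r>0$.

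In type (ii), let $F$ be a local primitive of $\xi\,dx$ on $\Lambda$. With $v=|\xi|$ we have $d(F-vr)=-\partial_v(vr)\,dv$ on $\Lambda$. Thus $F-vr=\varsigma(v)$ for some $\varsigma$, and $\partial_vS=0$ on $\Lambda$. By (3), $S$ is a nondegenerate phase function for $\Lambda$. If the original Lagrangian was conic, the $\Lambda_v$ are dilates of one another, so $K_v$ is independent of $v$. In that case $r-vt_0$ is constant on the evolved $\Lambda$, so $\varsigma'(v)+vt_0$ is constant.

By the standard theory [Du], a state microlocalized in such a chart is elementary, up to a unimodular constant and $O_{L^2}(h)$. Its set $Z$ can be taken in any neighbourhood of the support of its density.

Finally, take a partition of unity $(f_\alpha)$ near $\operatorname{supp}\nu$ so fine that any two intersecting supports lie in one chart. The error $Q(t)-\int a\circ G^t\,d\nu$ for the state $\operatorname{Op}(f)\psi$ is a quadratic form in $f$. It therefore suffices to treat $f=f_\alpha$ and $f=f_\alpha+f_\beta$. ∎

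The unimodular coefficients can be factored out of at most four blocks of each double sum below, so we omit them. Call the $\Gamma$-translates of the one or two pieces *sheets*, and index them by $j$. Each sheet has data $K_j,r_j,N_j,S_j,b_j,Z_j$, and a base point $o_j$ chosen equivariantly and independently of $v$. The sets $Z_j$ are uniformly separated.

Outside $K_j$ use normal coordinates $(q,r)\in\partial K_j\times(0,\infty)$, and write $dx=J_j\,dq\,dr$. Then $N_j\log J_j=\Delta r_j$.

### Derivative bounds

Let $V$ be a bounded gradient field with $A=\nabla V\ge cI-C\,V\otimes V$, where $c>0$. For a covariant tensor $T$, let $A\cdot T$ be the sum of the actions of $A$ on its slots. Suppose that $\nabla_VT+A\cdot T$ and all contractions of $T$ with $V$ have norm at most $F$. Pairing with $T$ gives
$$V|T|\le-c|T|+CF.\tag{4}$$
If $V$ has bounded derivatives, differentiate $Vf$ both $l$ times and $l-1$ times. This shows that (4) holds for $T=\nabla^lf$, $l\ge1$, with
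$$F=C_l\Big(\sum_{i\le l}|\nabla^i(Vf)|+\sum_{1\le i<l}|\nabla^if|\Big).\tag{5}$$

**Lemma 4.** *For $l\ge1$, the tensors $\nabla^lr$ and $\nabla^l\log J$ are bounded outside the body. Derivatives that also involve $v$ grow at most polynomially in $r$.*

*Proof.* Riccati comparison gives $c(I-N\otimes N)\le\nabla^2r\le CI$. For $l\ge3$, differentiating $|\nabla r|^2=1$ shows that (4) holds with $V=N$ and $T=\nabla^lr$, where $F$ is a polynomial in the $|\nabla^ir|$ with $1\le i<l$. Induction bounds all $\nabla^lr$. Then (5) bounds the derivatives of $\log J$.

Differentiating $|\nabla r|^2=1$, and then $N\log J=\Delta r$, in $v$ gives equations for $N\partial_v^ir$ and $N\partial_v^i\log J$. Their right sides have already been estimated, so (5) and induction apply again. ∎

### WKB approximation

As in [AN], we take
$$u_j=J_j^{-1/2}\sum_{l<l_0}h^l\beta_{j,l}(t,x,v)\,e^{i(S_j-tv^2/2)/h},$$
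integrated against $(2\pi h)^{-1/2}dv$ in type (ii). The amplitudes solve
$$(\partial_t+vN_j)\beta_{j,l}=\tfrac i2J_j^{1/2}\Delta(J_j^{-1/2}\beta_{j,l-1}),\qquad\beta_{j,-1}=0,$$
with initial values $J_j^{1/2}b_j$ for $l=0$ and zero for $l>0$. The leading amplitude $\beta_j=\beta_{j,0}$ is a fixed smooth function of $(q,r_j-vt,v)$. All amplitudes are supported in
$$\Omega_j=\Omega_j(t,v)=\{x:G^{-t}(x,d_xS_j)\in Z_j\},$$
on which $r_j=vt+O(1)$.

Since $\nabla N_j\ge0$, the computation behind (5) gives
$$(\partial_t+vN_j)|\nabla^lf|\le|\nabla^l(\partial_t+vN_j)f|+C\sum_{1\le i<l}|\nabla^if|.$$
By induction, every derivative of $\beta_{j,l}$ in $(t,x,v)$ is $O(L^C)$. Duhamel's formula on $M$ then shows that $u=\sum_ju_j$ approximates $U(t)\psi$ in $L^2(M)$ to any prescribed power of $h$, once $l_0$ is large.

## 3. The interaction of two sheets

Fix $t$, $v$ and $j\ne k$. Outside $K_j\cup K_k$ put
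$$\Phi=r_j-r_k,\qquad D=|\nabla\Phi|,\qquad V=\tfrac12(N_j+N_k),\qquad w=(J_jJ_k)^{-1/2}.$$
Let $W=\Omega_j\cap\Omega_k$, and let $\phi^s$ be the flow of $V$. We have
$$V\Phi=0,\qquad Vr_j=Vr_k=1-D^2/4,\qquad |\Phi|\le C\ \text{ on }W.$$
Also $\nabla V\ge c\,(I-V\otimes V-\frac14\nabla\Phi\otimes\nabla\Phi)$. Thus (4) and (5) apply where $D\le1$. That region is forward invariant, and in it, for $s\ge0$,
$$D\circ\phi^s\le e^{-cs}D,\qquad|\nabla^2\Phi|\circ\phi^s\le Ce^{-cs}.\tag{6}$$

Fix a small $D_0>0$. If $D(x)\ge D_0/2$, the geodesics from $x$ to the two bodies make an angle bounded below. Triangle comparison then gives
$$d(o_j,o_k)=r_j(x)+r_k(x)+O(1).\tag{7}$$

**Lemma 5.** *For $x\in W$ there is a first time $s_*\in[0,vt]$ with $D(\phi^{-s_*}x)\ge D_0$, and*
$$s_*=vt-\tfrac12d(o_j,o_k)+O(1).$$
*Let $c_j(s)$ be the unit-speed geodesic from $x$ to $K_j$. For $0\le s\le s_*$,*
$$d(\phi^{-s}x,c_j(s))\le C\,D(\phi^{-s}x),\tag{8}$$
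*and the orbit stays a fixed distance from both bodies.*

*Proof.* We may assume $D(x)<D_0$. Since $r_j$ is convex, the derivative of the left side of (8) is at most $|V-N_j|=D/2$. By (6), this proves (8) as long as $D\le D_0$ and $s\le vt$. The same holds for $k$. For small $D_0$, the orbit therefore stays away from the bodies.

If $D<D_0$ persisted until $s=vt$, the sets $Z_j$ and $Z_k$ would be within $CD_0$ of each other. This is impossible for small $D_0$. Finally, (6) shows that both $r_j$ and $r_k$ equal $vt-s_*+O(1)$ at $\phi^{-s_*}x$. Now use (7). ∎

Let $\zeta$ be a smooth function of $D$ that equals $1$ for $D\le D_0/2$ and is supported in $\{D<D_0\}$. For $x\in W$ we have $\zeta(x)=\int_0^{s_*}(V\zeta)(\phi^{-s}x)\,ds$. Hence, for $f$ supported in $W$,
$$\int f\,dx=\int(1-\zeta)f\,dx+\int_0^\infty\!\!\int(V\zeta)\,(f\circ\phi^s)\operatorname{Jac}\phi^s\,dx\,ds.\tag{9}$$
Both integrands on the right are supported where $D\ge D_0/2$, away from the bodies. In the second, $s\le s_*(\phi^sx)$.

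### Level sets

For $\tau\ge0$ let $\mathcal P_\tau=\{(j,k):j\ne k,\ d(o_j,o_k)\le2\tau\}$.

**Lemma 6.** *For any intervals $I_{jk}$ of length $\eta$,*
$$\sum_{(j,k)\in\mathcal P_\tau/\Gamma}\int_{W\cap\{\Phi\in I_{jk}\}}w\,dx\le C\eta\,e^{(H+\epsilon)\tau},$$
*uniformly in $t$ and $v$. In particular, $\sum\int_Ww\,dx\le Ce^{(H+\epsilon)\tau}$.*

*Proof.* By Lemma 4,
$$w^{-1}\operatorname{div}(wV)=\tfrac12(N_j-V)\log J_j+\tfrac12(N_k-V)\log J_k=O(D).$$
So (6) gives $(w\circ\phi^s)\operatorname{Jac}\phi^s\le Cw$ where $D\le1$.

Apply (9) to the integral in question. Since $\Phi$ is invariant and bounded on $W$, (7) shows that $r_j,r_k\le\tau+C$ on the supports of both integrands. Cover these supports by boundedly overlapping balls of a small fixed radius. On each ball:

- $w$ is comparable to a constant;
- only a bounded range of $s$ contributes, because $r_j\circ\phi^s=r_j+s+O(1)$;
- $\Phi\circ\phi^s=\Phi$ has derivative at least $D_0/4$ in some fixed coordinate direction.

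The integral for the pair $(j,k)$ is therefore at most $C\eta\int_{\{0<r_j,r_k\le\tau+C\}}w\,dx$. Summing over all pairs modulo $\Gamma$ gives at most
$$C\eta\int_M\Big(\sum_{j:\,0<r_j(x)\le\tau+C}J_j(x)^{-1/2}\Big)^2dx.$$
The inner sum has $O(e^{(H+\epsilon/2)\tau})$ terms, because $H$ is the volume growth rate of $X$ [M]. Also $\int_{\{0<r_j\le\tau+C\}}J_j^{-1}dx=O(1+\tau)$. Cauchy–Schwarz finishes the proof. ∎

### Typical rays

Choose $T$ so large that the Lipschitz function $\ell=T^{-1}\log\|dG^T\|$ on $S^*M$ has mean $\chi'=\int\ell\,d\mu\in[\chi,\chi+\epsilon]$. For a tangent vector $Y$ at $\rho$, the function $f(s)=\log|dG^sY|$ is Lipschitz and satisfies $f(s+T)-f(s)\le T\ell(G^s\rho)$. Integrating in $s$ gives
$$\|dG^s(\rho)\|\le C\exp\int_0^s\ell(G^{s'}\rho)\,ds'.\tag{10}$$

Call $x$ *good* for $j$ if $\int(\ell-\chi')\le\epsilon L$ along every subsegment of the geodesic from $o_j$ to $x$. Choose equivariant cutoffs $\theta_j:X\to[0,1]$ with uniformly bounded derivatives, equal to $1$ at good points and supported within distance $2$ of them. They do not depend on $t$ or $v$.

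Geodesic segments whose endpoints are a bounded distance apart converge exponentially away from their ends. So moving the endpoints a bounded distance changes these integrals by $O(1)$. Thus, for $x\in\operatorname{supp}\theta_j$,
$$\int(\ell-\chi')\le\epsilon L+C\quad\text{on every subsegment of the normal ray from $K_j$ to $x$.}\tag{11}$$

The cutoffs remove little classical mass:
$$\int(1-\theta)\circ G^t\,d\nu=O(h^\gamma).\tag{12}$$
Here each elementary piece of $\nu$ is lifted to a sheet $j$, and $\theta=\theta_j$ on it.

To prove (12), we use the large deviation bound for Anosov flows [Ki]: for each $\eta>0$, the $\mu$-measure of $\{\int_0^s(\ell\circ G^{s'}-\chi')\,ds'\ge\eta s\}$ decays exponentially in $s$. A ray of length at most $CL$ that ends at a bad point contains a segment with integer endpoints on which $\int(\ell-\chi')\ge\epsilon L-C$. There are $O(L^2)$ possible segments, each of length at least $c\epsilon L$. So this event has $\mu$-measure $O(h^\gamma)$.

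Up to changing $C$, the event is saturated by local weak stable leaves. The outward unit normal bundle of $\partial K_j$ is transversal to these leaves, and their holonomies have bounded Jacobians. Hence the event also has $dq$-measure $O(h^\gamma)$, which proves (12).

In curvature $-1$ we simply take $\ell\equiv\chi'=1$ and $\theta_j\equiv1$.

Put
$$m=(1-5\epsilon)L/\chi',\qquad\tau_0=\max(\kappa L-m,0).$$

**Lemma 7.** *Let $f$ be supported in $W\cap\operatorname{supp}\theta_j$, with $|\nabla^lf|\le C_lh^{-C-2\epsilon l}$ for all $l$. If $vt\le m$ or $d(o_j,o_k)>2\tau_0$, then $\int fe^{iv\Phi/h}dx$ is negligible.*

*Proof.* In both cases Lemma 5 gives $s_*\le m+C$. Fix $x\in\operatorname{supp}f$, and parametrize its orbit forward from $\phi^{-s_*}x$ by $s\in[0,s_*]$.

Compare the variational equation $\dot Y=(\nabla V)Y$ on this orbit with $\dot Y=(\nabla N_j)Y$ on the normal ray through $x$, in parallel frames that agree at $x$. We have $\nabla V-\nabla N_j=-\frac12\nabla^2\Phi$. By (6), (8), Lemma 4 and bounded curvature, the two coefficient matrices differ by $O(e^{-cs})$.

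The propagators of the second equation obey the bound (10). The difference of the coefficients is integrable, so by Gronwall's inequality those of the first obey it too. By (11), on every subsegment of the orbit of duration $s$,
$$\|d\phi^s\|\le Ch^{-\epsilon}e^{\chi's}.$$

For $l\ge2$, the covariant derivative $\nabla^l\phi^s$ solves the same variational equation with a source. The source is a sum of bounded multiples of products $\nabla^{l_1}\phi^s\cdots\nabla^{l_p}\phi^s$ with $p\ge2$ and $\sum l_i=l$. Duhamel's formula and induction give
$$|\nabla^l\phi^s|\le C_lh^{-(2l-1)\epsilon}e^{l\chi's}.$$

Apply (9) to $fe^{iv\Phi/h}$. The phase is unchanged, and its gradient is now bounded below. The $l$-th derivatives of the new amplitudes are bounded by
$$C_lh^{-C}(h^{-4\epsilon}e^{\chi'm})^l=C_lh^{-C-(1-\epsilon)l}.$$
Each integration by parts therefore gains $h^\epsilon$. ∎

## 4. The interference sum

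Let $u^\theta=\sum_j\theta_ju_j$, and let $\theta'$ be either $\theta$ or $1$. Define
$$F_{jk}=a(x,d_xS_j)\,\theta_j\theta'_k\,\beta_j\overline{\beta_k}\,e^{i\omega(\partial_vS_k-tv)}\,w,$$
$$E_\tau(t,v,\omega)=\sum_{(j,k)\in\mathcal P_\tau/\Gamma}\int F_{jk}\,e^{i(S_j-S_k)/h}dx.$$
Put
$$\mathcal I=E_{\tau_0}(t,1,0)\quad\text{in type (i)},\qquad \mathcal I=\frac1{2\pi}\iint_{|\omega|\le h^{-\epsilon}}E_{\tau_0}\,d\omega\,dv\quad\text{in type (ii)}.$$

**Proposition 8.** *Uniformly in $t$,*
$$\langle\operatorname{Op}(a)u^\theta,u^{\theta'}\rangle=\int(a\theta\theta')\circ G^t\,d\nu+\mathcal I+O\big(h^{1-4\epsilon}e^{(H+\epsilon)\tau_0}\big).$$

*Proof.* On each sheet, $\operatorname{Op}(a)$ acts on the amplitude by the usual expansion in differential operators, with leading term $a(x,d_xS_j)$. The expansion is uniform by Lemma 4. Unfold the inner product into a sum of integrals over $X$, indexed by pairs $(j,k)$ modulo $\Gamma$.

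In type (ii), each pair also carries an integration $(2\pi h)^{-1}dv\,dv'$. The vector field $\nabla S_j(\cdot,v)+\nabla S_k(\cdot,v')$, applied to the phase, gives the constant $v^2-v'^2$. Integration by parts along it shows that the region $|v-v'|>h^{1-\epsilon}$ is negligible. In the remaining region put $v'=v-h\omega$. The phase becomes
$$S_j(x,v)-S_k(x,v)+h\omega(\partial_vS_k-tv)+O(h^2\omega^2L^C).$$
Taylor expand the amplitude, and the exponential of the last term divided by $h$, to high order.

In either type, up to an arbitrarily high power of $h$, we obtain integrals of $e^{i(S_j-S_k)/h}$ against amplitudes that satisfy the support and derivative conditions of Lemma 7. The leading amplitude is $F_{jk}$, and the others are $O(h^{1-3\epsilon}w)$. Lemma 7 removes the pairs with $j\ne k$ outside $\mathcal P_{\tau_0}$. The remaining lower-order terms give the stated error, by Lemma 6 and the bound $\int_{\Omega_j}J_j^{-1}dx=O(1)$.

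It remains to evaluate the leading terms with $j=k$. In type (i) they equal the classical integral, because $J_j^{-1}dx=dq\,dr$ and $\beta_j$ is translated along the rays. In type (ii), (3) shows that $\partial_vS_j-tv$ is an arclength coordinate on each ray. Fourier inversion gives, up to a negligible error,
$$\iint a\,\theta_j\theta'_j\,|\beta_j|^2\,\delta(\partial_vS_j-tv)\,J_j^{-1}dx\,dv.$$
This is again the classical integral, since $\nu$ is the image of $|b_j|^2\delta(\partial_vS_j)\,dx\,dv$ under $(x,v)\mapsto(x,d_xS_j)$. ∎

As $\epsilon\to0$, we have $\tau_0/L\to\max(\kappa-1/\chi,0)$. In every part of Theorem 1 this limit is less than $1/H$. So the error in Proposition 8 is $O(h^\gamma)$ for small $\epsilon$.

Let $\mathcal I_*$ be the supremum of $|\mathcal I|$ over $t$, over both choices of $\theta'$, and over the symbols $a$ and $1$. Unitarity gives $\|u\|^2=\int d\nu+O(h)$. Expanding the square and using Proposition 8 and (12), we get
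$$\|u-u^\theta\|^2=\int(1-\theta)^2\circ G^t\,d\nu+O(h^\gamma+\mathcal I_*)=O(h^\gamma+\mathcal I_*).$$
Apply Proposition 8 once more, with $\theta'=\theta$. Since $\mathcal E_\kappa$ is bounded, we obtain
$$\mathcal E_\kappa(h)\le C(h^\gamma+\mathcal I_*)^{1/2}.\tag{13}$$
It remains to prove a power saving for $\mathcal I_*$.

## 5. Proof of Theorem 1 (a)–(c)

**(a)** For small $\epsilon$ we have $\kappa L\le m$. By Lemma 7, $\mathcal I_*$ is negligible.

**(b)** For $1/h\in[\lambda,2\lambda]$, define $\theta$, $m$, $\tau_0$ and the range of $\omega$ using $\lambda$ in place of $1/h$. This changes only constants, and makes $F_{jk}$ independent of $h$.

Fix $(t,v,\omega)$. As a function of $1/h$, $E_{\tau_0}$ is the Fourier transform of the sum of the push-forwards of $F_{jk}\,dx$ under $S_j-S_k=v\Phi+\text{const}$. This measure is supported in a fixed bounded interval. By Lemma 6 it has a density bounded by $Ce^{(H+\epsilon)\tau_0}$. Plancherel and Cauchy–Schwarz give
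$$\frac1\lambda\int_\lambda^{2\lambda}|E_{\tau_0}|\,d(1/h)\le C\lambda^{-1/2}e^{(H+\epsilon)\tau_0}.$$
The same bound holds for $\partial_tE_{\tau_0}$, with an extra factor $\lambda^\epsilon$. Use $\sup_t|E|\le|E(0)|+\int_0^{\kappa L}|\partial_tE|\,dt$, and integrate in $v$ and $\omega$. The mean of $\mathcal I_*$ is then $O(\lambda^{-1/2+3\epsilon}e^{(H+\epsilon)\tau_0})$. This is a power saving when $\kappa<1/\chi+1/(2H)$. Now average (13).

**(c)** By Lemma 3, $\Phi$ is independent of $v$, and $S_j-S_k=v(\Phi-c_{jk})+\text{const}$ for constants $c_{jk}$. Each $v$-derivative of $F_{jk}$ costs at most $h^{-2\epsilon}$. Integration by parts in $v$ shows that the region $|\Phi-c_{jk}|>h^{1-3\epsilon}$ is negligible. By Lemma 6,
$$\mathcal I_*\le Ch^{1-4\epsilon}e^{(H+\epsilon)\tau_0}.$$
This is a power saving when $\kappa<1/\chi+1/H$. ∎

## 6. Constant curvature

Now let $X=\mathbb H^{n+1}$, so that $\theta\equiv1$ and $m=(1-5\epsilon)L$. Put $n'=\min(n,2)$. By (3),
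$$g_j=\partial_vS_j-r_j$$
is a smooth function of $v$ and the foot point $q\in\partial K_j$.

**Proposition 9.** *For $0\le\tau\le L/4$ and $|\omega|\le h^{-\epsilon}$, uniformly in $t$ and $v$,*
$$|E_\tau|\le C\big(h^{2\epsilon}+h^{n'/4-C\epsilon}e^{n\tau}\big).$$

*Proof.* By Lemma 7 we may assume $vt\ge m$. Put $t'=\tau+4\epsilon L$ and $R=e^{t'}$.

**Step 1: localization.** Let $\rho_j(x)\in SX$ be the unit tangent vector, at distance $t'$ from $K_j$, to the normal ray through $x$. Choose finitely many $\varpi\in C_c^\infty(SX)$ with small supports whose $\Gamma$-translates sum to $1$. After unfolding, it suffices to bound
$$\sum_{(j,k)\in\mathcal Q}\int\varpi(\rho_j(x))\,F_{jk}\,e^{i(S_j-S_k)/h}dx,\tag{14}$$
where $\mathcal Q\subset\mathcal P_\tau$ is the set of pairs with nonzero integrand.

Use half-space coordinates $(y,z)\in\mathbb R^n\times(0,\infty)$ in which $\operatorname{supp}\varpi$ is close to the tangent vector at the top of the geodesic from $e_1$ to $0$. Let $\mathcal O$ be the closed Euclidean half-ball of radius $4/5$ about $0$. Forward rays from a small neighbourhood of $\operatorname{supp}\varpi$ stay in $\mathcal O$.

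Let $(j,k)\in\mathcal Q$, and let $x$ be in the support of the integrand. Since $d(o_j,o_k)\le2\tau$, hyperbolic trigonometry gives $D(x)\le Ce^{\tau-vt}$. Hence the ray from $K_k$ to $x$ passes within $O(h^{4\epsilon})$ of $\operatorname{supp}\varpi$, at distance $t'+O(1)$ from $K_k$.

For each index $i$ occurring in $\mathcal Q$, fix one such ray from $K_i$. Let $p_i\in\mathbb R^n$ be its backward endpoint, which is close to $e_1$. Then $o_i$ is within bounded hyperbolic distance of $(p_i,1/R)$. By discreteness, every ball of radius $1/R$ contains $p_i$ for only $O(1)$ indices $i$. Moreover,
$$|p_j-p_k|\le Ch^{4\epsilon}\ \text{ for }(j,k)\in\mathcal Q,\qquad\text{so}\qquad\#\mathcal Q\le CR^{2n}h^{4n\epsilon}.\tag{15}$$

**Step 2: the phases.** We claim that, in every Euclidean $C^l(\mathcal O)$ norm,
$$r_i=\log\frac{|y-p_i|^2+z^2}{z}+c_i+O(R^{-2}),\qquad c_i=t'+O(1).\tag{16}$$

Pass to the ball model centred at $o_i$. The transition map is an inversion in a sphere of squared radius $\asymp1/R$, centred within $O(1/R)$ of $p_i$, followed by a Euclidean isometry. So all its derivatives on $\mathcal O$ are $O(1/R)$.

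In the ball model, $(q,e^{-r_i})$ are smooth coordinates up to the boundary sphere. This follows from the hyperboloid formula $x=q\cosh r+N(q)\sinh r$, since the endpoint map of $\partial K_i$ is a diffeomorphism. The logarithm in (16) is a Busemann function centred at $p_i$. Its difference with $r_i$ therefore extends smoothly to the closed ball near the forward endpoint of the chosen ray. The bounds are uniform, because the bodies and rays range over a compact family modulo isometries.

The differential of this difference vanishes along the chosen ray. It is therefore $O(1/R)$ on the image of $\mathcal O$, and the chain rule gives (16).

On the support of (14), it follows that $z\asymp e^{t'-vt}$, so $z\le Ch^{3/4-9\epsilon}\le1/R$. The separation of $Z_j$ and $Z_k$ gives $D(x)\ge ce^{-vt}$ there. On the other hand, (16) gives $D(x)\le Cz(|p_j-p_k|+R^{-2})$. Therefore
$$|p_j-p_k|\ge c/R\quad\text{for }(j,k)\in\mathcal Q.\tag{17}$$

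**Step 3: the amplitudes.** By Step 2, the foot point $q$, the function $r_i+\log z$ and the function $\log J_i-nr_i$ have uniformly bounded Euclidean derivatives on $\mathcal O$. So does $\varpi\circ\rho_j$. Indeed, by (16) the vector field $-e^{r_j-t'}N_j$ is uniformly smooth on $\mathcal O$, and its flow for time $1-e^{t'-r_j(x)}$ takes $x$ to the base point of $\rho_j(x)$.

By (16), $a(x,d_xS_j)=a_0(x)+O(z)$, where $a_0(x)=a(x,-v\,dz/z)$ does not depend on the sheet. Also $w\asymp z^nR^{-n}$ and $dx=z^{-n-1}dy\,dz$. Hence (14) equals
$$\iint a_0(y,z)\,\mathcal F(y,z)\,dy\,\frac{dz}z+O(h^{3/4-9\epsilon}R^n),\qquad \mathcal F=R^{-n}\sum_{(j,k)\in\mathcal Q}f_{jk}\,e^{iv(r_j-r_k)/h}.$$
Here $f_{jk}$ is supported near $y=0$, and $|\partial_y^\alpha f_{jk}|\le C_\alpha h^{-\epsilon|\alpha|}$. The range of $z$ has bounded $dz/z$-measure. By Cauchy–Schwarz it suffices to prove, for each $z$,
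$$\int|\mathcal F|^2dy\le C\big(h^{4\epsilon}+h^{n'/2-C\epsilon}R^{2n}\big).\tag{18}$$

**Step 4: four sheets.** Expand the square. Two pairs $(1,2),(3,4)\in\mathcal Q$ contribute $R^{-2n}I$, where
$$I=\int f_{12}\overline{f_{34}}\,e^{iv\Psi/h}dy,\qquad\Psi=r_1-r_2-r_3+r_4.$$
By (16) and $z\le1/R$, in every $C^l$ norm in $y$,
$$\Psi=\Psi_0+\text{const}+O(R^{-2}),\qquad\Psi_0=\log\frac{|y-p_1|^2|y-p_4|^2}{|y-p_2|^2|y-p_3|^2}.$$
Put
$$\delta=|p_1-p_2-p_3+p_4|+|p_1-p_2|\,|p_1-p_3|.$$
We claim that, for a large constant $C_1$,
$$|I|\le Ch^{-C\epsilon}(h/\delta)^{n'/2}\quad\text{if }\delta\ge C_1R^{-2}.\tag{19}$$

For any smooth $\Theta$, Taylor's formula gives $\Theta(p_1)-\Theta(p_2)-\Theta(p_3)+\Theta(p_4)=O(\delta)$. So all derivatives of $\Psi_0$ are $O(\delta)$. For the same reason, $\delta$ changes only by a bounded factor when a diffeomorphism is applied to the four points. Set
$$\xi_i=\frac{y-p_i}{|y-p_i|^2},\qquad\alpha=\xi_2-\xi_1,\qquad\alpha'=\xi_3-\xi_1,\qquad\sigma=\xi_1-\xi_2-\xi_3+\xi_4.$$
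Then $|\sigma|+|\alpha||\alpha'|\asymp\delta$.

The function $\log|y-p_i|$ has gradient $\xi_i$ and Hessian $|\xi_i|^2\mathrm{Id}-2\xi_i\otimes\xi_i$. Therefore
$$\nabla\Psi_0=2\sigma,\qquad\nabla^2\Psi_0=4B+O(|\sigma|),\qquad B=(\alpha\cdot\alpha')\mathrm{Id}-\alpha\otimes\alpha'-\alpha'\otimes\alpha.$$
We have $B\alpha=-|\alpha|^2\alpha'$ and $B\alpha'=-|\alpha'|^2\alpha$. So the eigenvalues of $B$ on the span of $\alpha,\alpha'$ have modulus $|\alpha||\alpha'|$. If $\alpha$ and $\alpha'$ are parallel, all eigenvalues have this modulus. In either case at least $n'$ of them do.

Consequently, when $\delta\ge C_1R^{-2}$, the phase $\Psi/\delta$ has bounded derivatives. At each point, either its gradient is bounded below, or $n'$ eigenvalues of its Hessian are bounded away from zero. Partition into balls of a small fixed radius. In the first case integrate by parts. In the second, apply stationary phase in the corresponding $n'$ directions. The large parameter is $v\delta/h$, and (19) follows.

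**Step 5: summation.** Suppose $\delta<C_1R^{-2}$. Then (17) forces $|p_3-p_1|\le C/R$, and hence $|p_4-p_2|\le C/R$. There are $O(\#\mathcal Q)$ such quadruples. By (15) they contribute $O(h^{4n\epsilon})$ to (18).

For the other quadruples, fix the first three indices, in $O(R^{3n})$ ways. We have
$$\delta\ge\max\big(|p_4-(p_2+p_3-p_1)|,\,R^{-2}\big).$$
The spacing of the points $p_i$, together with $n'/2<n$, gives $\sum_{p_4}\delta^{-n'/2}\le C(R^{n'}+R^n)\le CR^n$. By (19), these quadruples contribute $O(h^{n'/2-C\epsilon}R^{2n})$. This proves (18) and the proposition. ∎

### Proof of Theorem 1 (d)

By (a) we may assume $\kappa\ge1$, so that $\tau_0=(\kappa-1+5\epsilon)L$. If $\kappa<1+n'/(4n)$ and $\epsilon$ is small, Proposition 9 gives
$$\mathcal I_*\le C\big(h^\epsilon+h^{n'/4-n(\kappa-1)-C\epsilon}\big)=O(h^\gamma).$$
By (13), this proves (d) for $n\ge2$, and for type (i) when $n=1$.

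It remains to treat type (ii) with $n=1$ and $\kappa<3/2$. Fix a large constant $\tau_1$. By Proposition 9, the pairs in $\mathcal P_{\tau_1}$ contribute $O(h^\epsilon)$ to $\mathcal I$. For the other pairs put
$$\Xi=\partial_v(S_j-S_k)=\Phi+g_j-g_k.$$
All $v$-derivatives of $\Xi$ are $O(L^C)$. Insert a smooth cutoff in $\Xi/h^{1/2-\epsilon}$ and integrate by parts in $v$. Up to a negligible error, only the region $|\Xi|\le2h^{1/2-\epsilon}$ contributes.

For these pairs, Lemma 6 holds with $\Xi$ in place of $\Phi$. To see this, note that in curvature $-1$,
$$|\nabla g_j|\le Ce^{-r_j},\qquad\nabla^2r_j\le(1+Ce^{-2r_j})I,$$
and likewise for $k$. The second bound gives $\|d\phi^s\|\le Ce^s$ where $D\le1$. On the balls in the proof of Lemma 6, (7) gives $r_j,r_k\ge\tau_1-C$. Since $r_j$ and $r_k$ increase by $s+O(1)$ under $\phi^s$, we get
$$|\nabla(\Xi\circ\phi^s)-\nabla\Phi|\le Ce^{-\tau_1}$$
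there, uniformly in $s$. For large $\tau_1$, the directional derivative used in that proof is still at least $D_0/8$. The rest of that proof is unchanged.

We conclude that
$$\mathcal I_*\le C\big(h^\epsilon+h^{1/2-2\epsilon}e^{(1+\epsilon)\tau_0}\big),$$
which is a power saving for $\kappa<3/2$ and small $\epsilon$. By (13), Theorem 1 is proved. ∎
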